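\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[top=30mm,right=25mm,bottom=30mm,left=25mm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}

\begin{document}
\title[Cyclic matrices and Thompson's conjecture]
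{Cyclic matrices, Bruhat cells, and a short proof of the Asymptotic Thompson Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $G$ is a finite non-abelian simple group of large enough order, a theorem of Larsen and Tiep states that $G$ is the square of one of its conjugacy classes. We give a short proof of this theorem. For groups of Lie type it uses only linear algebra, the pigeonhole principle, and textbook structure theory. A single construction covers the symplectic, unitary, and orthogonal groups of dimension at least $15$ over every finite field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a finite group, and let $x\in G$. The usual way to show that an element is a product of two conjugates of $x$ is to estimate a sum over the irreducible characters of $G$. There is also an elementary source of such products. Suppose that $x$ normalizes a subgroup $R$ and that $\CB_R(x)=1$. Then the $|R|$ elements $rxr^{-1}$, $r\in R$, are distinct and lie in $Rx$, so
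\begin{equation}\label{absorb}
Rx=xR=x^R.
\end{equation}
If $R^-$ is a second such subgroup and $x$ is \emph{real} (conjugate to its inverse), it follows that $R^-R=(R^-x)(x^{-1}R)$ lies in $x^Gx^G$. In this paper we combine \eqref{absorb} with a count of cyclic matrices to prove the following result.

\begin{theorema}\label{classical}
Let $q$ be any prime power, let $d\geq 15$, and let $G$ be one of $\SL_d(q)$, $\SU_d(q)$, $\Sp_d(q)$, $\Omega^\varepsilon_d(q)$, where in the last case $q$ is odd if $d$ is odd. Then $G$ has a real conjugacy class $C$ such that $C^2\supseteq G\setminus\ZB(G)$.
\end{theorema}

Thompson conjectured that each finite non-abelian simple group is the square of a conjugacy class. Theorem~\ref{classical} and a shorter argument in bounded rank give the asymptotic form of the conjecture, which is due to Larsen and Tiep \cite[Theorem D]{LT2}:

\begin{theorema}\label{main}
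Every finite non-abelian simple group $S$ of sufficiently large order has a conjugacy class $C$ with $C^2=S$.
\end{theorema}

Ellers and Gordeev \cite{EG2} proved the conjecture for groups of Lie type over fields with more than $8$ elements. This left the classical groups over small fields as the only infinite families to be considered. Larsen and Tiep treated some of them by means of their uniform character bound \cite{LT1}. For the rest \cite{LT2}, they added estimates for characters of low level, obtained from Deligne--Lusztig theory and Howe duality. Those estimates are of independent interest, and we neither use nor reprove them.

More recently, Liao, Wang, and Zhang \cite{LWZ} have given a proof of the full conjecture, and their treatment of classical groups is the closest to ours. It builds on \cite{EG2}, on the Gauss decomposition theorem of Ellers and Gordeev \cite{EG1} (see also \cite{CEG}), and on theorems of Lev \cite{Lev} and of Nielsen about products of cyclic classes in linear and symplectic groups. These are applied to each family in turn.

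Our outline is that of \cite[\S5]{EG2} and \cite{LWZ}, and for $\GL_d$ it goes back to Sourour \cite{So}. One conjugates a given element into the form $r^-Mr$, where $r^-$ and $r$ lie in the unipotent radicals of opposite parabolic subgroups and $M$ lies in a subgroup $\SL_k$ of their common Levi factor. One then factors $M$, and absorbs $r^-$ and $r$ by \eqref{absorb}. The work lies in the first two steps, which are Propositions~\ref{gauss} and~\ref{linear} below. Both statements are known. The first is a case of the Gauss decomposition theorem, and the second is a case of a theorem of Nielsen, which we know through its statement in \cite[\S2.3]{LWZ}.

What we add is a proof of each step in about a page, and a uniform way of combining them. For the first step, we note that the largest Bruhat cell meeting a non-central class involves every simple reflection; this reduces the problem at once to rank one. (For the largest cell meeting a class, compare \cite{CLT}.) For the second, we note that a given non-zero vector is cyclic for more than half of all invertible matrices, even over $\F_2$. The pigeonhole principle then produces the factorization, with no induction on the dimension and no exceptional fields. Finally, one matrix over $\F_q$ defines the required class in the symplectic, unitary, and orthogonal groups alike.

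In particular, no result of the papers just mentioned is assumed. Beyond the standard structure of groups of Lie type, Theorem~\ref{main} needs only the classification of finite simple groups and Bertram's theorem \cite{Be} on alternating groups.

We end with some notation. Vectors $u,v,w$ in \S\ref{sec:linear} are columns and $\phi,\psi$ are rows, so that $v\phi$ is a matrix of rank at most one and $\phi v$ is a scalar. The transpose of $A$ is $A^{\top}$, and its inverse is $A^{-\top}$. Companion matrices have their entries $1$ just below the diagonal.

\section{Some products of cyclic matrices}\label{sec:linear}

In this section, $K$ is a finite field with $Q$ elements. For a monic $f\in K[t]$ of degree $a\ge1$ with $f(0)\neq0$, let $\cC(f)$ be the $\GL_a(K)$-class of the companion matrix of $f$. It consists of the matrices $P$ with characteristic polynomial $f$ that have a \emph{cyclic vector}, that is, a vector $v$ for which $v,Pv,\ldots,P^{a-1}v$ is a basis. Set
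$$\cD(f):=\{A(A')^{-1}\mid A,A'\in\cC(f)\}\subseteq\SL_a(K).$$
This set is closed under inversion and similarity, and hence under transposition. We will show that for suitable $f$ it contains every non-scalar element of $\SL_a(K)$.

If $x$ is block diagonal and the characteristic polynomials of its blocks are pairwise coprime, then every matrix commuting with $x$ is block diagonal. So \eqref{absorb} holds for any group $R$ of block unitriangular matrices that is normalized by such an $x$.

\begin{lem}\label{perturb}
Let $f$ be as above, and let $X\in\GL_a(K)$.
\begin{enumerate}[\rm(i)]
\item For every column $v\neq0$ there is a row $\psi$ with $X+v\psi\in\cD(f)$.
\item For every row $\phi\neq0$ there is a column $u$ with $X+u\phi\in\cD(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
By transposition it suffices to prove (i).

\smallskip
(a) We first recall the pole assignment lemma of control theory (cf.\ \cite{Wo}): \emph{if $v$ is cyclic for $P$, then $v$ is cyclic for every $P+v\psi$, and $P+v\psi\in\cC(f)$ for some $\psi$.}

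Indeed, for each $i$, the span of $v,Pv,\ldots,P^iv$ is unchanged when $P$ is replaced by $P+v\psi$. In the basis $v,Pv,\ldots,P^{a-1}v$, the matrix $P$ is a companion matrix, and adding $v\psi$ changes its first row arbitrarily. The cofactors along the first row of $tI-P$ are monic of degrees $a-1,a-2,\ldots,0$. Expanding along that row, we see that every monic polynomial of degree $a$ occurs as $\det(tI-P-v\psi)$.

\smallskip
(b) Let $\cS(v)$ be the set of $P\in\GL_a(K)$ for which $v$ is cyclic. To choose such a $P$ is to choose an ordered basis $v,Pv,\ldots,P^{a-1}v$ beginning with $v$, together with the coordinates of $P^av$ in that basis, the first of which must be non-zero. Therefore
$$\frac{|\cS(v)|}{|\GL_a(K)|}=\frac{(Q-1)Q^{a-1}}{Q^a-1}>\frac12.$$

Put $w:=X^{-1}v$. By this inequality, the sets $X\cS(w)$ and $\cS(v)$ meet, so there is $P\in\cS(w)$ with $XP\in\cS(v)$. By (a), some $A':=P+w\psi_1$ lies in $\cC(f)$, and $v$ is cyclic for $XA'=XP+v\psi_1$. By (a) again, some $A:=XA'+v\psi_2$ lies in $\cC(f)$. Now $A(A')^{-1}=X+v\psi$ with $\psi:=\psi_2(A')^{-1}$.
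\end{proof}

\begin{lem}\label{corner}
Let $a,b\geq1$ be coprime. Every non-scalar $M\in\GL_{a+b}(K)$ is similar to a matrix whose lower left $b\times a$ block has rank one.
\end{lem}

\begin{proof}
We may take $M$ to be the direct sum of the companion matrices of its invariant factors, in any order. If the cut after the $a^{\mathrm{th}}$ coordinate falls inside a summand, then the lower left block has exactly one non-zero entry, and we are done.

Suppose the cut falls between two summands. The summands cannot all have the same size: that size would divide both $a$ and $b$, so all the invariant factors would be linear and $M$ would be scalar. Hence some summand before the cut and some summand after it have different sizes, say $e$ and $e'$. Move each of them next to the cut, on its own side, and then exchange them. The partial sums of the sizes now pass through the consecutive values $a-e$, $a-e+e'$, $a+e'$. None of these is $a$, so the cut falls inside a summand.
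\end{proof}

\begin{prop}\label{linear}
Let $f_1,f_2\in K[t]$ be coprime monic polynomials with non-zero constant terms, and suppose that their degrees $a,b\geq1$ are coprime. Then $\cD(f_1f_2)$ contains every non-scalar $M\in\SL_{a+b}(K)$.
\end{prop}

\begin{proof}
We are free to conjugate $M$. By Lemma~\ref{corner} we may write, with diagonal blocks of sizes $a$ and $b$,
$$M=\begin{pmatrix}X&*\\ v\phi&*\end{pmatrix},\qquad
M^{-1}=\begin{pmatrix}*&*\\ L&Y\end{pmatrix},\qquad v\neq0,\ \phi\neq0.$$
Conjugation by $\left(\begin{smallmatrix}I&Z\\0&I\end{smallmatrix}\right)$ preserves both lower left blocks and has the effect
\begin{equation}\label{move}
X\mapsto X+Zv\phi,\qquad Y\mapsto Y-LZ.
\end{equation}

We first adjust $X$. By \eqref{move} it can be replaced by any $X+u\phi$. As $M$ is invertible, the rows of $X$ together with $\phi$ span a space of dimension $a$. So if $X$ is singular, we can make it invertible by adding $\phi$ to a row that is a linear combination of the others. By Lemma~\ref{perturb}(ii), we may then assume that $X\in\cD(f_1)$. Block elimination gives
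\begin{equation}\label{ldu}
M=r^-\,\diag(X,Y^{-1})\,r,
\end{equation}
with $r^-$ block lower and $r$ block upper unitriangular. In particular, $\det Y=\det X=1$. Also, $M^{-1}M=I$ gives $L=-Yv\phi X^{-1}$.

Next we adjust $Y$ without changing $X$. By Lemma~\ref{perturb}(i), applied to the column $Yv$, there is a row $\psi$ with
$$Y+Yv\psi\in\cD(f_2).$$
Taking determinants, we get $1+\psi v=1$, so $\psi v=0$. Choose a column $u$ with $\phi X^{-1}u=1$, and apply \eqref{move} with $Z:=u\psi$. Since $Zv=0$ and $-LZ=Yv\psi$, this fixes $X$ and moves $Y$ into $\cD(f_2)$.

We may therefore assume in \eqref{ldu} that $X=A_1(A_1')^{-1}$ and $Y^{-1}=A_2(A_2')^{-1}$, where $A_i,A_i'\in\cC(f_i)$. As $f_1$ and $f_2$ are coprime, $A:=\diag(A_1,A_2)$ and $A':=\diag(A_1',A_2')$ lie in $\cC(f_1f_2)$. By \eqref{absorb}, so do $r^-A$ and $r^{-1}A'$, and $M=(r^-A)(r^{-1}A')^{-1}$.
\end{proof}

\section{A Gauss decomposition for groups of Lie type}\label{sec:gauss}

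In this section, we show that every non-central element of a quasisimple group of Lie type is a product of two elements of opposite maximal unipotent subgroups.

Let $\cG$ be a simply connected simple algebraic group with a Steinberg endomorphism $F$, and let $G:=\cG^F$. Fix an $F$-stable maximal torus $\cT$ in an $F$-stable Borel subgroup. This gives $G$ a split $BN$-pair, with $H:=\cT^F$, $B=HU$, and opposite unipotent subgroup $U^-$. The Weyl group $W=N/H$ is an irreducible finite reflection group, with simple reflections $s_1,\ldots,s_\rho$ and length function $\ell$. We also regard $\ell$ as a function on $N$. We use the following standard facts; see \cite[\S\S3, 11]{St} or \cite[Chapter 2]{GLS}.

\begin{enumerate}[\rm(I)]
\item The group $G$ is the disjoint union of the sets $UnU$, $n\in N$, and $U^-\cap B=1$. If $\ell(nn')=\ell(n)+\ell(n')$, then $nUn'\subseteq Unn'U$.
\item The root subgroups $U_i\le U$ and $U_i^-\le U^-$ attached to $s_i$ generate a subgroup $G_i$ normalized by $H$. It is a group $\SL_2$, $\SU_3$, ${}^2B_2$, or ${}^2G_2$ over a finite field, in which $U_i$, $U_i^-$, and $H_i:=H\cap G_i$ play the roles of $U$, $U^-$, and $H$. The elements of $N\cap G_i$ lying over $s_i$ form a coset $N_i$ of $H_i$. Moreover, $H=H_1\cdots H_\rho$.
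\end{enumerate}

\begin{lem}\label{rank-one}
For each $i$, we have $N_i\subseteq U_iU_i^-U_i$.
\end{lem}

\begin{proof}
We work in $G_i$ and drop the subscript, so that $G=\langle U,U^-\rangle$ and $N_i$ becomes $N\setminus H$.

Suppose that $G$ is $\SL_2$, or $\SU_3$ for the antidiagonal Hermitian form. The bottom left matrix entry is constant on each $UnU$, vanishes on $B$, and takes distinct non-zero values on the elements of $N\setminus H$. So it suffices to see that every value $c$ is taken on $U^-$. This is clear for $\SL_2$. For $\SU_3$, the group $U^-$ consists of the matrices
$$\begin{pmatrix}1&0&0\\ z&1&0\\ c&-\bar z&1\end{pmatrix},\qquad z\bar z=-(c+\bar c),$$
and a suitable $z$ exists because the norm is surjective.

In the Suzuki and Ree groups, $H$ is cyclic and is inverted by every element of $N\setminus H$. Let $H_0$ be the subgroup of squares in $H$, of index at most $2$. The set $\Lambda:=(N\setminus H)\cap UU^-U$ satisfies $U^-\subseteq\{1\}\cup U\Lambda U$ by (I). It is closed under inversion and under $H$-conjugation, so it is a non-empty union of cosets of $H_0$. If $\Lambda\neq N\setminus H$, then $\Lambda=nH_0=H_0n^{-1}$ for some $n$, whence $\Lambda U\Lambda=U^-H_0$. It follows that $UH_0\cup U\Lambda U$ is closed under multiplication. It is then a proper subgroup containing $U$ and $U^-$, a contradiction.
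\end{proof}

\begin{prop}\label{gauss}
If $G$ is quasisimple, then every $g\in G\setminus\ZB(G)$ is conjugate to an element of $U^-U$.
\end{prop}

\begin{proof}
Replace $g$ by a conjugate so that $g\in UnU$ with $\ell(n)$ as large as possible. Let $w=s_{i_1}\cdots s_{i_l}$ be a reduced expression for the image of $n$ in $W$, and let $J:=\{i_1,\ldots,i_l\}$. The conjugates of $g$ generate $G$, so they do not all lie in $B$. Thus $J$ is non-empty.

\smallskip
(a) We claim that $J=\{1,\ldots,\rho\}$. Let $\alpha_1,\ldots,\alpha_\rho$ be simple roots for $W$, of unit length. If the claim fails, irreducibility gives $i\in J$ and $j\notin J$ with $(\alpha_i,\alpha_j)<0$. Define $\omega$ by $(\omega,\alpha_j)=1$ and $(\omega,\alpha_k)=0$ for $k\neq j$. The vector $\omega-\alpha_j$ has non-negative inner product with every simple root, so its stabilizer is generated by the simple reflections that fix it \cite[\S1.12]{Hu}. These do not include $s_i$. As $i\in J$, the element $w$ does not fix $\omega-\alpha_j$.

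On the other hand, $j\notin J$ implies that $w$ fixes $\omega$ and that the root $w\alpha_j$ is positive. Hence $w\alpha_j\neq\alpha_j$, and so $s_jw\alpha_j$ is positive as well. Therefore
$$\ell(s_jws_j)=\ell(s_jw)+1=\ell(w)+2.$$
For $n'\in N_j$, (I) now gives $n'g(n')^{-1}\in Un'n(n')^{-1}U$, contrary to the maximality of $\ell(n)$.

\smallskip
(b) Next we show that $n\in N_{i_1}\cdots N_{i_l}$. Put $T_k:=H_{i_1}\cdots H_{i_k}$. By (II), $[N_i,H]\subseteq H\cap G_i=H_i$, so $N_i$ normalizes every subgroup of $H$ containing $H_i$. Thus, for $n'\in N_{i_k}$,
$$T_{k-1}N_{i_k}=T_kn'=n'T_k.$$
By induction on $k$, the set $N_{i_1}\cdots N_{i_k}$ is a left coset of $T_k$. Since $T_l=H$ by (a) and (II), the set $N_{i_1}\cdots N_{i_l}$ is the full preimage of $w$ in $N$.

\smallskip
(c) Write $n=n_1\cdots n_l$ with $n_k\in N_{i_k}$. By Lemma~\ref{rank-one}, there are elements $y_k\in U^-\cap Un_kU$. By (I), their product $y:=y_1\cdots y_l\in U^-$ lies in $UnU=UgU$. So $g=uyu'$ for some $u,u'\in U$, and $u^{-1}gu=yu'u\in U^-U$.
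\end{proof}

The proposition passes to central quotients of $G$, such as $\Omega^\varepsilon_d(q)$.

\section{Thompson's conjecture for classical groups}

In this section, we prove Theorem~\ref{classical}. We begin by choosing the polynomials.

For $e\geq3$, let $\xi_e$ be a generator of $\F_{q^e}^\times$. Let $p_e$ and $p_e^*$ be the minimal polynomials of $\xi_e$ and $\xi_e^{-1}$ over $\F_q$, and let $P_e$ be the companion matrix of $p_e$. Then $\det P_e$ is the norm of $\xi_e$, so it generates $\F_q^\times$. Also $p_e\neq p_e^*$, because $q^j+1<q^e-1$ for $0\le j<e$.

Every integer $k\geq7$ can be written as
\begin{equation}\label{split}
k=a+b,\qquad 3\le a<b,\qquad \gcd(a,b)=1.
\end{equation}
Indeed, take $b-a=1$ if $k$ is odd, $b-a=2$ if $4\mid k$, and $b-a=4$ otherwise.

\begin{proof}[Proof of Theorem~\ref{classical} for $\SL_d(q)$]
Apply \eqref{split} with $k=d$, and let
$$f_1:=p_a,\qquad f_2:=p_a^*\cdot(t-1)^{b-a},\qquad C:=\cC(f_1f_2).$$
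The elements of $C$ have determinant $1$, and $C=C^{-1}$. For $A\in\cC(f_2)$, the element $\diag(P_a,A)$ of $C$ commutes with $\diag(P_a,I_b)$, whose determinant generates $\F_q^\times$. Hence $C$ is a single $\SL_d(q)$-class. By Proposition~\ref{linear}, $C^2=\cD(f_1f_2)$ contains all non-central elements.
\end{proof}

For the rest of the section, $G$ is $\Sp(V)$, $\SU(V)$, or $\Omega(V)$, where $\dim V=d\geq15$, and $\tilde G$ is the full isometry group of $V$. The field of scalars is $K=\F_{q^2}$ in the unitary case and $K=\F_q$ otherwise, and we write $\bar c:=c^q$ for $c\in K$. Let $k:=\lfloor(d-1)/2\rfloor$ in the orthogonal case and $k:=\lfloor d/2\rfloor$ otherwise, so that $k\geq7$. We can decompose
$$V=E\oplus V_0\oplus E',\qquad V_0=(E\oplus E')^\perp,$$
where $E$ and $E'$ are totally singular, with dual bases $e_1,\ldots,e_k$ and $e_1',\ldots,e_k'$. Note that in the orthogonal case $\dim V_0$ is $1$ or $2$, even when $V$ is of type $+$.

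We embed $\GL_k(K)$ in $\tilde G$ by
$$m(A):=\diag(A,I,\bar A^{-\top}).$$
In the unitary case, $\det m(A)=(\det A)^{1-q}$. In the orthogonal case with $q$ odd, $m(A)$ lies in $\SO(V)$, and it lies in $G$ exactly when $\det A$ is a square. In the other cases $m(A)$ always lies in $G$. See \cite[\S4.1]{KL} for these facts.

With $a,b$ as in \eqref{split}, define
$$f:=p_ap_b,\qquad A_0:=\diag(P_a,P_b),\qquad x:=m(A_0).$$
Thus $A_0$ lies in the $\GL_k(K)$-class $\cC(f)$.

\begin{lem}\label{class}
The element $x$ lies in $G$, and $x^G=x^{\tilde G}$. This class is real and contains $m(A)$ for all $A\in\cC(f)$.
\end{lem}

\begin{proof}
The determinant of $A_0$ is a product of two generators of $\F_q^\times$. It is therefore a square in $\F_q^\times$, and so $x\in G$.

To prove $x^G=x^{\tilde G}$, we show that $\CB_{\tilde G}(x)$ maps onto $\tilde G/G$. The centralizer of $A_0$ in $\GL_k(K)$ is the unit group of $K[t]/(f)$, which is a product of finite fields. As norms are surjective, it contains elements $D$ of any non-zero determinant, and $m(D)$ commutes with $x$. In the unitary case these elements map onto $\tilde G/G$. In the orthogonal case, $x$ also commutes with the reflection in a non-singular vector of $V_0$. This reflection generates $\tilde G/G$ if $q$ is even. If $q$ is odd, it does so together with any $m(D)$ for which $\det D$ is a non-square. In the symplectic case $\tilde G=G$.

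It follows that $x^G$ contains $m(\cC(f))$. Finally, consider the isometry which is trivial on $V_0$ and sends $e_i\mapsto e_i'$ and $e_i'\mapsto\pm e_i$, with the minus sign in the symplectic case only. Since $\bar A_0=A_0$, it conjugates $x^{-1}$ to $m(A_0^{\top})$. As $A_0^{\top}\in\cC(f)$, the class is real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical} for the remaining groups]
Let $C:=x^G$. Let $R$ and $R^-$ be the groups of block upper and block lower unitriangular elements of $G$ with respect to $E\oplus V_0\oplus E'$. Both are normalized by $m(\GL_k(K))$. The subgroups $U$ and $U^-$ of \S\ref{sec:gauss} (or their images, when $G=\Omega(V)$) can be taken to be
$$U=m(\Delta)R,\qquad U^-=R^-m(\Delta^-),$$
where $\Delta$ and $\Delta^-$ are the upper and lower unitriangular subgroups of $\GL_k(K)$.

Let $g\in G\setminus\ZB(G)$. By Proposition~\ref{gauss}, we may assume that
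$$g=r^-\,m(M)\,r,\qquad r^-\in R^-,\quad r\in R,\quad M\in\Delta^-\Delta.$$
The matrix $M$ has determinant $1$ and top left entry $1$, so it is either the identity or non-scalar. In both cases $M\in\cD(f)$, in the second by Proposition~\ref{linear}. Writing $M=A(A')^{-1}$ with $A,A'\in\cC(f)$, we obtain
$$g=\bigl(r^-m(A)\bigr)\bigl(r^{-1}m(A')\bigr)^{-1}.$$
The diagonal blocks of $m(A)$, and likewise of $m(A')$, have the pairwise coprime characteristic polynomials
$$p_ap_b,\qquad (t-1)^{\dim V_0},\qquad p_a^*p_b^*.$$
By \eqref{absorb}, $r^-m(A)$ is conjugate to $m(A)$, and $r^{-1}m(A')$ is conjugate to $m(A')$. By Lemma~\ref{class}, both lie in $C=C^{-1}$. Hence $g\in C^2$.
\end{proof}

\section{Thompson's conjecture for large simple groups}

In this section, we treat the groups of bounded rank, by the torus argument of \cite{EG2}, and complete the proof of Theorem~\ref{main}.

We return to the notation of \S\ref{sec:gauss}. Let $\Phi$ be the root system of $\cG$ and $X(\cT)$ the character lattice of $\cT$, with a Euclidean norm invariant under the Weyl group of $\cG$. Then $F$ acts on $X(\cT)\otimes\R$ as $q$ times an isometry, where $q>1$ is the usual parameter of $G$ (irrational for the Suzuki and Ree groups). The characters of $\cT$ that are trivial on $H$ are those in $(F-1)X(\cT)$. See \cite[\S\S1.18, 1.19, 3.2]{Ca}.

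\begin{prop}\label{bounded}
If $G=\cG^F$ is quasisimple and $q$ is large enough in terms of $\Phi$, then $G$ has a real conjugacy class $C$ with $C^2\supseteq G\setminus\ZB(G)$.
\end{prop}

\begin{proof}
Let $n_0\in N$ represent the longest element $w_0$ of $W$. It exchanges the positive and negative roots of $\cG$, so $\chi_\alpha:=\alpha-w_0\alpha$ is non-zero for each $\alpha\in\Phi$. If the kernel of $\chi_\alpha$ on $H$ has index $e$, then $e\chi_\alpha=(F-1)\lambda$ for some non-zero $\lambda\in X(\cT)$, and hence
$$e\|\chi_\alpha\|\geq(q-1)\|\lambda\|.$$
The norms of the non-zero elements of $X(\cT)$ are bounded away from $0$, so $e>|\Phi|$ once $q$ is large enough. The $|\Phi|$ kernels then fail to cover $H$, and we choose $h\in H$ outside all of them.

The element $x:=h\cdot n_0^{-1}h^{-1}n_0$ of $H$ is inverted by $n_0$, so $C:=x^G$ is real. Moreover, $\alpha(x)=\chi_\alpha(h)\neq1$ for every $\alpha\in\Phi$, so $\CB_U(x)=\CB_{U^-}(x)=1$. By \eqref{absorb},
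$$U^-U=(U^-x)(x^{-1}U)\subseteq C^2,$$
and the statement follows from Proposition~\ref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may discard finitely many groups. By the classification of finite simple groups, we may therefore assume that $S$ is alternating, or that $S=G/\ZB(G)$ with $G=\cG^F$ quasisimple.

Suppose that $S=\mathsf{A}_n$ with $n\geq12$. Bertram \cite{Be} proved that if $3n/4\le l\le n$, then every even permutation of $n$ points is a product of two $l$-cycles. Take $l$ to be the odd member of $\{n-3,n-2\}$. An $l$-cycle is then even and commutes with a transposition. So the $l$-cycles form a single class of $S$, and its square is $S$.

Now suppose that $S$ is of Lie type. If $\cG$ has rank at least $14$, then $S$ is the simple quotient of a group in Theorem~\ref{classical}; here we use $\Omega_{2r+1}(q)\cong\Sp_{2r}(q)$ for even $q$. There are finitely many root systems of smaller rank, and for each of them Proposition~\ref{bounded} applies to all but finitely many groups. In either case, the image in $S$ of the class provided is a conjugacy class whose square contains $S\setminus\{1\}$. As the class is real, its square contains $1$ as well.
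\end{proof}

\end{document}
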